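\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mpc}{\ensuremath{\mathsf{MPC}}\xspace}
\newcommand{\local}{\ensuremath{\mathsf{LOCAL}}\xspace}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}

\title{A Short Proof of Degree Reduction for Matching and MIS\\ in the Low-Memory \mpc Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brandt, Fischer, and Uitto showed that, in the Massively Parallel Computation (\mpc) model with strongly sublinear memory, maximal matching and maximal independent set on graphs of arboricity $\lambda$ reduce in $O(\log^2\log n)$ rounds to graphs of maximum degree $\poly(\lambda,\log n)$. Later work brought this down to $O(\log\log n)$ rounds. All these proofs split the degrees into classes, which are then handled in turn, pipelined, or separated into non-conflicting subgraphs.

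We give a short proof without degree classes. The algorithm repeats one step, the same for both problems: each node of high degree proposes to one random neighbor, and conflicts go to the larger degree. A first-moment count shows that after $t$ steps the $(t/4)$-th powers of the high degrees sum to at most $n$. This one inequality bounds the number of steps, the local memory, and the total memory. The maximum degree falls below $(\lambda+1)^4$ in $O(\log\log_{\lambda+1}n)$ rounds.
\end{abstract}

\section{Introduction}

The \emph{Massively Parallel Computation} (\mpc) model \cite{KSV10,GSZ11} describes computation on inputs that are too large for one machine. For sparse graphs, the interesting case is that a machine cannot even hold one word per node. The fast algorithms known in this case for \emph{maximal matching} and \emph{maximal independent set} (MIS) start with a \emph{degree reduction}. They compute a matching or an independent set whose \emph{remainder graph} has small maximum degree. The remainder graph is obtained by deleting the matched nodes, or the independent set and its neighbors. Adding any maximal solution of the remainder graph gives a maximal solution of the input.

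\paragraph{Low-Memory \mpc Model} The input graph has $n$ nodes, $m$ edges, maximum degree $\Delta$, and arboricity $\lambda\geq1$, the least number of forests covering its edges. It is spread over machines with $S=\Theta(n^\delta)$ words each, where $0<\delta\leq1$ need not be constant. The total memory is $\widetilde O(m+n)$, which is $\widetilde O(m)$ if no node is isolated. In a round, each machine computes locally and then sends and receives at most $S$ words. As in \cite[Section~4.1]{BFU18}, the system balances the load: data and messages may be addressed to nodes, provided that each node's share fits on a machine and the total fits in the system.\footnote{Sorting can replace this convention at the cost of a factor $O(1/\delta)$ in the number of rounds. For constant $\delta$ it is therefore no assumption.}

\medskip
We prove the following.

\begin{theorem}\label{thm:main}
Given $\lambda$, a low-memory \mpc algorithm computes in $O(\delta^{-1}\log\log_{\lambda+1}n)$ rounds, w.h.p.,\footnote{That is, with probability at least $1-n^{-c}$ for any chosen constant $c$. In round complexities, each factor $\log\log(\cdot)$ is read as at least $1$, and each base of a logarithm as at least $2$.} a matching whose remainder graph has maximum degree less than $(\lambda+1)^4$, and likewise an independent set. If $\lambda$ is not given, the same holds with maximum degree $O(\max\{\lambda,\log n\}^{16})$.
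\end{theorem}

This contains the main theorem of Brandt, Fischer, and Uitto \cite[Theorem~1.1]{BFU18}. For $\lambda=n^{o(1)}$, that theorem gives maximum degree $O(\max\{\lambda,\log n\}^{20})$ in $O(\log\log_\Delta n\cdot\log\log_\lambda\Delta)$ rounds, with a suppressed factor of $1/\delta$. Our bound is the sum of these two factors, since
\[
\log\log_\lambda n=\log\log_\Delta n+\log\log_\lambda\Delta .
\]

The applications in \cite{BFU18} come from running a black-box algorithm on the remainder graph, and the same can be done here. For constant $\delta$, Ghaffari and Uitto \cite{GU19} solve both problems w.h.p.\ in $O(\sqrt{\log\Delta}\cdot\log\log\Delta+\sqrt{\log\log n})$ rounds. (In \cite{BFU18}, this bound is quoted without the factor $\log\log\Delta$.) Applying their algorithm recovers the round complexity of \cite{GGJ20}.

\begin{corollary}
For constant $\delta$, a maximal matching and an MIS can be computed w.h.p.\ in $O(\sqrt{\log\lambda}\cdot\log\log\lambda+\log\log n)$ \mpc rounds with $O(n^\delta)$ words per machine.
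\end{corollary}

\subsection*{Earlier Work}

The contribution of this paper is the proof, as degree reduction in $O(\log\log n)$ rounds is already known. The algorithm of \cite{BFU18} lowers $\Delta$ by one polynomial factor at a time. For each factor, it builds an $H$-partition and then traverses the layers backwards. Independently, Behnezhad, Derakhshan, Hajiaghayi, and Karp \cite{BDHK18} simulated the \local degree reduction of Barenboim, Elkin, Pettie, and Schneider \cite[Theorem~7.2]{BEPS16} once per degree class. Ghaffari, Grunau, and Jin \cite{GGJ20} reached $O(\log\log n)$ rounds by pipelining these simulations, which requires tracking pending nodes and message histories.

The closest work, and the simplest $O(\log\log n)$-round proof that we know, is by Fischer, Giliberti, and Grunau \cite{FGG23}; see \cite{BLMU26} for a recent overview. They extract a structured subgraph for each degree class, make these subgraphs non-conflicting, and analyze a matching routine and an independent set routine on them with Chebyshev's inequality. Their algorithm reaches degree $\poly(\lambda)$, is deterministic, and uses linear total memory. Ours is randomized and uses a factor $O(\log n)$ more memory, both of which \cite{BFU18} allows. It is also simpler than the randomized core of their argument. It has no degree classes, no extracted subgraphs, and no tail bound other than Markov's inequality, and one analysis covers both problems.

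Several ideas are borrowed. Removing nodes of high degree through neighbors that few such nodes share is from \cite{BEPS16}. Random proposals and conflict resolution by degree go back to \cite{II86} and \cite{Luby86}. Graph exponentiation is due to \cite{LW10}, and paying for it with the memory of nodes that no longer matter is from \cite{BFU18,BDHK18}. Progress at all degree scales within one \local process, simulated with one common radius, is from \cite{FGG23}. The charging in Lemma~\ref{lem:balls} is a class-free version of an argument in \cite{GGJ20}, and our potential was suggested by the bound on walks by degree powers in \cite{FG09}. Finally, Ghaffari and Grunau \cite{GG25} let the $O(\lambda)$ heaviest directions at a node stand in for its unknown out-edges. Our \emph{favorites} play a similar role.

\section{Proof Outline and Roadmap}\label{sec:outline}

Until Section~\ref{sec:unknown}, $\lambda$ is any given integer upper bound on the arboricity. Set $\tau=(\lambda+1)^4\geq16$, and call a node of a graph \emph{heavy} if its degree in that graph is at least $\tau$. The algorithm repeats one random step, which extends the partial solution and deletes nodes. This yields graphs $G_0\supseteq G_1\supseteq\cdots$, where $G_0$ is the input. We write $\deg_t$ for degrees in $G_t$ and define
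\[
\Phi_t=\sum_{v\text{ heavy in }G_t}\deg_t(v)^{t/4}.
\]
The first lemma says that this potential stays small although its exponent grows.

\begin{lemma}\label{lem:central}
The algorithm maintains a valid matching or independent set. If $G_t$ has no heavy node, then neither does the remainder graph after $t$ steps. With probability at least $3/4$, we have $\Phi_t\leq n$ for all $t\in\{8,16,32,\dots\}$.
\end{lemma}

The second says that a small potential lets us double the number of simulated steps.

\begin{lemma}\label{lem:mpc}
The algorithm can be simulated in low-memory \mpc with total memory $O(m+n)$ as follows. The first $8$ steps take $O(1/\delta)$ rounds. For $t=8,16,32,\dots$ in turn, the \emph{phase} leading from $G_t$ to $G_{2t}$ takes $O(1/\delta)$ rounds, provided that $\Phi_t\leq n$.
\end{lemma}

The only outside tool is that sorting and prefix sums on $N$ records of $O(1)$ words take $O(1+\log_S N)$ rounds and linear total memory, deterministically \cite{Goo99,GSZ11}. For $N=\poly(n)$, this is $O(1/\delta)$ rounds.

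\begin{proof}[Proof of Theorem~\ref{thm:main} for given $\lambda$]
Let $T\geq8$ be the smallest power of two with $(\lambda+1)^T>n$. A \emph{run} simulates $T$ steps by Lemma~\ref{lem:mpc}. At each time $t\in\{8,16,\dots,T\}$, it tests whether $\Phi_t\leq n$, by summing the terms capped at $n+1$, and it stops if the test fails. A run therefore never exceeds its memory, and it takes $O(\delta^{-1}\log T)=O(\delta^{-1}\log\log_{\lambda+1}n)$ rounds.

A heavy node of $G_T$ would contribute at least $\tau^{T/4}>n$ to $\Phi_T$. So, by Lemma~\ref{lem:central}, a run that passes all tests has found the required partial solution, and this happens with probability at least $1/2$.\footnote{The slack between $3/4$ and $1/2$ pays for finite precision. A node picks a random neighbor by reducing a random $O(\log n)$-bit word modulo its degree, with neighbors ordered by identifier. Over at most $nT$ choices, the total variation distance from uniform choices is $1/\poly(n)$.} We execute $\lceil c\log_2n\rceil$ independent runs in parallel and keep one that passes.
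\end{proof}

Section~\ref{sec:central} defines the step and proves Lemma~\ref{lem:central}. Section~\ref{sec:mpc} proves Lemma~\ref{lem:mpc} and then removes the need to know $\lambda$.

\section{A Centralized Algorithm for All Degrees at Once}\label{sec:central}

\subsection{Algorithm Description}

A step turns $G_t$ into $G_{t+1}$ as follows. Rank the nodes by their degree in $G_t$, with larger degrees ranked higher and ties broken by identifier. The \emph{favorites} of a node are its $\lambda$ highest-ranked neighbors, or all its neighbors if it has fewer.

\paragraph{Propose} Each heavy node $v$ independently picks a uniformly random neighbor $f(v)$, its \emph{target}. We call $v$ \emph{admitted} if it is a favorite of $f(v)$.

\paragraph{Select} Two distinct admitted nodes \emph{conflict} if their targets are equal or adjacent. An admitted node \emph{wins} if it conflicts with no node of higher rank. For matching, add the edge $\{v,f(v)\}$ for each winner $v$, and delete its endpoints. For independent set, add the node $f(v)$ for each winner $v$, and delete it and its neighbors. In both cases, every winner is deleted.

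\paragraph{Drop} In the graph that is left, drop all nodes that are neither heavy nor adjacent to a heavy node. Dropping removes a node from later steps, but not from the remainder graph.

\medskip
Dropping does not change the degree of any heavy node. Hence, for $t\geq1$,
\begin{equation}\label{eq:near}
\text{every node of $G_t$ is heavy or has a heavy neighbor in $G_t$.}
\end{equation}

\subsection{Proof of Correctness}

The step refers to no degree threshold other than $\tau$, but it makes progress at every larger one. Let $H_t(D)$ be the set of nodes of degree at least $D$ in $G_t$.

\begin{lemma}\label{lem:decay}
For every $D\geq\tau$ and $t\geq0$, we have $\E|H_t(D)|\leq nD^{-t/2}$.
\end{lemma}

\begin{proof}
Fix $G_t$ and let $H=H_t(D)$. Winners are deleted and degrees never grow. By induction on $t$, it thus suffices to show that in expectation at most $|H|/\sqrt D$ nodes of $H$ fail to win. Orient $G_t$ with out-degree at most $\lambda$, by directing each of $\lambda$ forests towards its roots. Note that the nodes of $H$ outrank all other nodes, and that each of them picks any given target with probability at most $1/D$.

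\emph{Nodes that are not admitted.} If a node $u$ has $h$ neighbors in $H$, then exactly $\max\{h-\lambda,0\}$ of them are not favorites of $u$. At least that many edges are directed from $H$ to $u$, because $u$ has out-degree at most $\lambda$. At most $\lambda|H|$ edges have their tail in $H$, so summing over $u$ gives
\begin{equation}\label{eq:pairs}
\bigl|\{(v,u): v\in H\text{ is a neighbor but not a favorite of }u\}\bigr|\leq\lambda|H|.
\end{equation}
In expectation, at most $\lambda|H|/D$ nodes of $H$ are therefore not admitted.

\emph{Admitted nodes that do not win.} Each such node of $H$ is the lower-ranked member of a conflicting pair, and this pair lies in $H$. So it is enough to count conflicting pairs in $H$. The members of a pair can be named $x,y$ so that $f(y)$ is $f(x)$ or an out-neighbor of $f(x)$. Fix $x\in H$ and condition on $f(x)$. There are at most $\lambda+1$ possible values $u$ of $f(y)$, and $y$ must be one of the at most $\lambda$ favorites of $u$. For each such $u$ and $y\in H\setminus\{x\}$, the event $f(y)=u$ has probability at most $1/D$. The expected number of conflicting pairs in $H$ is thus at most $\lambda(\lambda+1)|H|/D$.

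The two bounds add up to at most $(\lambda+1)^2|H|/D\leq|H|/\sqrt D$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:central}]
No two winners conflict, so their targets are distinct and form an independent set of $G_t$. A winner is adjacent to its own target, so it is not the target of another winner. Hence the edges $\{v,f(v)\}$ of the winners form a matching. By induction, $G_t$ is an induced subgraph of the remainder graph $R_t$ after $t$ steps, and each step extends the partial solution validly.

Next, every heavy node of $R_t$ lies in $G_t$ together with all its neighbors in $R_t$. This is clear for $t=0$. A heavy node $v$ of $R_{t+1}$ is heavy in $R_t$, so by induction $v$ and its neighbors in $R_{t+1}$ lie in $G_t$. They all survive the selection, so $v$ is still heavy afterwards and none of them is dropped. In particular, if $G_t$ has no heavy node, then neither does $R_t$.

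Finally, $\Phi_t\leq\sum_{D\geq\tau}D^{t/4}|H_t(D)|$, where $D$ ranges over integers. By Lemma~\ref{lem:decay},
\begin{equation}\label{eq:sum}
\E\bigl[\Phi_8+\Phi_{16}+\Phi_{32}+\cdots\bigr]
\leq n\sum_{D\geq16}\bigl(D^{-2}+D^{-4}+D^{-8}+\cdots\bigr)
\leq 2n\sum_{D\geq16}D^{-2}\leq\frac{2n}{15}.
\end{equation}
Markov's inequality gives the last claim.
\end{proof}

\section{Implementation of the Algorithm in \mpc}\label{sec:mpc}

Let $a$ be the smallest power of two that is at least $272/\delta$. We simulate the first $a$ steps one by one, and all later steps by graph exponentiation.

\subsection{Early Phases}

For constant $\delta$, the early phases consist of $O(1)$ steps of $O(1)$ rounds each. We give the details to obtain the dependence on $\delta$.

\begin{proof}[Proof of Lemma~\ref{lem:mpc} for the first $8$ steps and for $t<a$]
By sorting, place each adjacency list on one machine or, if it is too long, on a group of machines of its own, and link the two copies of each edge. This takes $O(1/\delta)$ rounds. We keep this layout for the whole phase and only mark deleted entries.

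A step consists of $O(1)$ exchanges across edges and $O(1)$ sorts and prefix sums within lists. These give the degrees, the favorites, and the targets. Each node $u$ then computes the highest rank $p(u)$ of an admitted node with target $u$, if there is one. That node wins exactly if no neighbor of $u$ has a larger value of $p$. Deleting and dropping only require counting marked neighbors.

So a step takes $O(1+\log_S\ell)$ rounds if all lists have length at most $\ell$. For the first $8$ steps, use $\ell\leq n$. In the phase starting at time $t$, the bound $\Phi_t\leq n$ and \eqref{eq:near} give $\ell\leq n^{4/t}$. Its $t<a$ steps therefore take $t\cdot O(1+1/(\delta t))=O(1/\delta)$ rounds.
\end{proof}

\subsection{Late Phases}

The \emph{$\rho$-view} of a node $v$ in $G_s$ consists of the adjacency lists of all nodes within distance $\rho$ of $v$ in $G_s$. The potential controls the sizes of all views together.

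\begin{lemma}\label{lem:balls}
Let $s\geq t\geq1$ and $\rho\geq1$. For $v$ in $G_s$, let $d(v)$ be the largest degree in $G_s$ of a node within distance $\rho$ of $v$. Then at most $d(v)^{\rho+1}$ nodes lie within distance $\rho$ of $v$, and
\[
\sum_{v\in G_s}d(v)^{t/4-\rho-1}\leq\Phi_t .
\]
\end{lemma}

\begin{proof}
For $d\geq2$, at most $1+d+\dots+d^\rho\leq d^{\rho+1}$ paths of length at most $\rho$ start at a given node and use only nodes of degree at most $d$. Since $d(v)\geq\tau$ by \eqref{eq:near}, this gives the first claim.

Charge $v$ to a node $z$ within distance $\rho$ that has degree $d(v)$. Then $z$ is heavy. A shortest path from $z$ to $v$ stays within distance $\rho$ of $v$, so it uses only nodes of degree at most $\deg_s(z)$. Hence at most $\deg_s(z)^{\rho+1}$ nodes are charged to $z$, and together they contribute at most $\deg_s(z)^{t/4}\leq\deg_t(z)^{t/4}$. Now sum over $z$.
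\end{proof}

We also need that a step is local. Given the random words of the nodes in the respective view, the $3$-view of a node determines whether it wins. So its $5$-view determines whether it survives the selection, its $7$-view whether it is dropped, and its $8$-view its new adjacency list. Distances only grow from step to step. Consequently,
\begin{equation}\label{eq:local}
\text{the $(\rho+8)$-view of $v$ in $G_s$ determines its $\rho$-view in $G_{s+1}$, or that $v\notin G_{s+1}$.}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:mpc} for $t\geq a$]
Let $r=t/a$. We maintain the invariant that each node of $G_t$ knows its $r$-view when the phase starts. For $t=a$, the nodes establish this by sending their adjacency lists to their neighbors.

The phase consists of $a$ \emph{jumps}, each from some time $s\geq t$ to time $s+r$. At the start of a jump, the nodes know their $r$-views in $G_s$. If every node sends its $\rho$-view to all nodes within distance $\rho$, then every node learns its $2\rho$-view. Four such doublings give the $16r$-views. Each node then draws its $r$ random words for the next $r$ steps and sends them to all nodes within distance $16r$. By \eqref{eq:local}, each node can now simulate these steps locally. It records its target if it wins. If it survives, it obtains its $2r$-view in $G_{s+r}$, since $2r+8r\leq16r$. This is enough for the next jump, and also for the next phase. The phase thus takes $O(a)=O(1/\delta)$ rounds.

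It remains to bound the memory of a jump. Apply Lemma~\ref{lem:balls} with $\rho=16r$, and set $b(v)=d(v)^{17r}$. Node $v$ communicates with at most $b(v)$ nodes. Each message that it sends or receives is either part of its own $16r$-view, which has $O(b(v)^2)$ words, or a list of $r\leq b(v)$ random words. So $v$ needs $O(b(v)^3)$ words, which also covers the initial exchange for $t=a$. By the choice of $a$,
\[
t/4-\rho-1\;\geq\;68r/\delta-17r\;\geq\;51r/\delta ,
\]
and so Lemma~\ref{lem:balls} gives
\[
\sum_{v\in G_s}\bigl(b(v)^3\bigr)^{1/\delta}\leq\Phi_t\leq n .
\]
Each term is at most $n$, so $b(v)^3\leq n^\delta$ and every node fits on a machine. Since $1/\delta\geq1$, we also have $\sum_vb(v)^3\leq n$, so the jump uses $O(n)$ words in total.
\end{proof}

This completes the proof for given $\lambda$.

\subsection{Estimating the Arboricity}\label{sec:unknown}

If $\lambda$ is unknown, we can try all powers of two in parallel and keep the smallest guess for which a run passes. This gives degree $O(\lambda^4)$ in $O(\delta^{-1}\log\log n)$ rounds. To keep the finer round bound of Theorem~\ref{thm:main}, we first estimate $\lambda$ with the same simulation.

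\begin{proof}[Proof of Theorem~\ref{thm:main} for unknown $\lambda$]
For a guess $k$ in place of $\lambda$, consider the following deterministic step: each node deletes the edges to its $k$ favorites, and then nodes are dropped as before. This step consists of list operations, only shrinks the graph, and satisfies \eqref{eq:near} and \eqref{eq:local}. So the proof of Lemma~\ref{lem:mpc} applies, and we can execute a run with its tests as in Section~\ref{sec:outline}.

If $k\geq\lambda$, then by \eqref{eq:pairs} the new degrees of the nodes in $H=H_t(D)$ sum to at most $k|H|$. Hence $|H_{t+1}(D)|\leq k|H|/D\leq|H|/\sqrt D$ for $D\geq(k+1)^4$. So \eqref{eq:sum} holds without the expectation, and the run passes. Conversely, if the run passes, then $G_T$ is empty by \eqref{eq:near}. Direct each edge away from an endpoint that deleted it or was dropped with it. All out-degrees are at most $kT+(k+1)^4$, and therefore
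\[
\lambda\leq\lambda_k:=2\bigl(kT+(k+1)^4\bigr)=O(k\log n+k^4).
\]

Run the guesses $1,2,4,\dots,2^{\lceil\log_2n\rceil}$ in parallel, and let $k$ be the smallest guess such that it and all larger guesses pass. Then $k<2\lambda$, so $\lambda\leq\lambda_k=O(\max\{\lambda,\log n\}^4)$. We know $k$, and stop, once all guesses that are at least $k/2$ have finished. This takes $O(\log\log_{k+1}n)$ phases. If $\lambda\geq\log^2n$, then $\lambda\leq\lambda_k$ forces $k=\Omega(\lambda^{1/4})$. Otherwise, $\log\log_{\lambda+1}n=\Theta(\log\log n)$. In both cases, the number of phases is $O(\log\log_{\lambda+1}n)$. Finally, we run the algorithm of Section~\ref{sec:outline} with the upper bound $\lambda_k$.
\end{proof}

\end{document}
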